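# Sharp Planckian bounds from classical hydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foini, Kurchan and Pappalardi argued that a diffusive quantum system can keep a classical region inside its light cone at low temperature only if $\lambda=v^2/4D$ is at most of order $\Omega=\pi k_BT/\hbar$. Their argument uses a large-deviation ansatz of fixed shape. We determine what classicality implies without this ansatz. In a general equilibrium state, a classical cone constrains the penetration depth of the response. Where Fick's law holds, this gives a Planckian bound on $D$ with the optimal prefactor $1/4\pi$. We then solve the problem for all reversible kinetic equations with one conserved density, maximal speed $v$ and relaxation gap $\Gamma$. A classical cone of velocity $av$ forces $D\Gamma^2/v^2\le4\Omega/a^2$, and we find the best constant for every $a$. The bound $\lambda\lesssim\Omega$ follows when $\Gamma$ is comparable to $\lambda$, and it is false in general: there are causal models, with temperature-independent $D$ and an exact Drude conductivity, that stay classical in almost the whole light cone as $T\to0$.

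## I. Introduction

The time $\tau_{\rm Pl}=\hbar/k_BT$ appears in the transport properties of many strongly correlated systems, and it is widely suspected to limit how fast they can relax [1]. Lower bounds on viscosity and diffusivity have been conjectured on this basis [2,3]. Analyticity of thermal correlators has turned the idea into theorems for chaos [4] and for the onset of hydrodynamics in a regulated correlator [5]. Causality gives constraints of a different kind, which contain no $\hbar$ and bound the diffusivity from above [6–9].

Foini, Kurchan and Pappalardi [10] recently proposed a route to lower bounds. In the time domain, the quantum fluctuation–dissipation theorem (FDT) smooths correlators over a time $1/\Omega$ [11,12], where

$$\Omega=\frac{\pi}{\hbar\beta},\qquad \beta=\frac1{k_BT}.$$

They applied this smoothing to the form $e^{-\lambda t\,\Phi(x/vt)}$, with $\lambda=v^2/4D$. A saddle-point argument shows that the FDT looks classical on the rays $|x|<a_cvt$, where

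$$a_c\Phi'(a_c)-\Phi(a_c)=\Omega/\lambda. \tag{1}$$

If $\Phi$ is held fixed as $T\to0$, a finite $a_c$ requires $\lambda\lesssim\Omega$. They illustrated this on three phenomenological equations and left the general prefactor undetermined.

However, $D$ fixes only the curvature of $\Phi$ at the origin, whereas Eq. (1) probes $\Phi$ at finite argument. The shape of $\Phi$ depends on all the relaxing modes, and it may change with temperature. It is therefore not clear which rate classicality bounds in general.

We answer this question in three steps.

- **General equilibrium states.** A classical cone of velocity $u$ bounds how fast the inverse penetration depth of the response grows with the driving rate (Theorem 1). No large-deviation form, light cone or equation of motion is assumed. If Fick's law describes this depth to accuracy $\delta$ near the thermal rate, then
$$D\ge(1-\sqrt\delta)^4\,\frac{\hbar u^2}{4\pi k_BT}. \tag{2}$$

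- **Reversible kinetic equations.** For any dimension and any number of relaxing modes, a classical cone of velocity $av$ implies (Theorem 2)
$$\frac{D\Gamma^2}{v^2}\le\Omega\,\max\left\{1,\ \frac{2\sqrt{1-a^2}}{1-\sqrt{1-a^2}}\right\}\le\frac{4\Omega}{a^2}, \tag{3}$$
where $\Gamma$ is the slowest non-hydrodynamic relaxation rate. In particular $\Gamma\le(4/a)\sqrt{\lambda\Omega}$.

- **Optimality.** The first inequality in (3) is sharp for every $a$, and we identify the widest classical cone compatible with given $D$, $\Gamma$ and $v$ (Theorem 3). The extremal models show that classicality alone does not imply $\lambda\lesssim\Omega$.

Section II contains these results and Section III relates them to other bounds. The Methods section gives the form of the FDT that we use. Two lemmas are proved in the appendices.

## II. Results

### A. The mechanism without an ansatz

**What counts as classical.** Let $C(x,t)$ be the symmetrised correlator of a density and $\Psi(x,t)$ its Kubo function, or integrated response (see Methods). We take both to be real, bounded and even in $t$. These properties hold, for example, for bounded observables in a homogeneous, inversion-symmetric lattice system.

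The classical FDT reads $\beta C=\Psi$. The quantum FDT reads

$$\beta C=\Psi-\mathcal J\Psi,\qquad (\mathcal Jf)(t)=\frac\Omega2\int_0^\infty\frac{f(t+\tau)+f(t-\tau)-2f(t)}{\sinh^2\Omega\tau}\,d\tau. \tag{4}$$

On exponentials with $0<s<2\Omega$,

$$(1-\mathcal J)e^{\pm st}=\Xi(s)\,e^{\pm st},\qquad \Xi(s)=\frac{\pi s}{2\Omega}\cot\frac{\pi s}{2\Omega}. \tag{5}$$

The function $\Xi$ decreases from $1$ and vanishes at $s=\Omega$.

Fix a tolerance $0\le\kappa<1$. We call the cone of velocity $u$ **$\kappa$-classical** if, for some $t_0>0$,

$$\Psi(x,t)\ge0\quad\text{and}\quad\beta C(x,t)\ge\kappa\,\Psi(x,t)\qquad\text{for }t\ge t_0,\ |x|\le ut. \tag{6}$$

This is weaker than asking that a positive correlator have an FDT ratio $\Psi/\beta C$ close to one. For $\kappa=0$ it only asks that neither function be negative. The tolerance enters through the rate $s_\kappa$ defined by

$$\Xi(s_\kappa)=\kappa,\qquad 0<s_\kappa\le s_0=\Omega.$$

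At fixed $\kappa$, the rate $s_\kappa$ is proportional to $T$.

**A penetration depth replaces the rate function.** For $\sigma>0$, and with $x$ running along a fixed direction, define

$$I(x,\sigma)=\int_0^\infty e^{-\sigma t}|\Psi(x,t)|\,dt,\qquad m(\sigma)=\liminf_{|x|\to\infty}\frac{-\ln I(x,\sigma)}{|x|}. \tag{7}$$

The length $1/m(\sigma)$ measures how far a perturbation switched on at rate $\sigma$ penetrates into the system. Fick's law gives $m(\sigma)=\sqrt{\sigma/D}$.

**Theorem 1.** *Suppose that the cone of velocity $u$ is $\kappa$-classical, and set $t_x=\max(t_0,|x|/u)$. For all $x$ and all $s_\kappa<s<\sigma$,*

$$I(x,s)\le K\,e^{(\sigma-s)t_x}\,I(x,\sigma), \tag{8}$$

*where $K$ depends only on $\kappa$, $s/\Omega$ and $\sigma/\Omega$. Consequently*

$$m(\sigma)\le m(s)+\frac{\sigma-s}{u}. \tag{9}$$

*Proof.* Assume first that $\sigma\le2\Omega$. Let $\theta$ be a fixed smooth increasing function of $\Omega t$, equal to $0$ for $t\le0$ and to $1$ for $t\ge1/\Omega$. Set

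$$\varphi(t)=\theta(t)e^{-st},\qquad h=(1-\mathcal J)\varphi-\Xi(s)\varphi.$$

We claim that $|h(t)|\le K_1e^{-2\Omega|t|}$.

For $t\le-1/\Omega$ we have $h=-\mathcal J\varphi$, and the claim follows from the decay of the kernel in (4). For $t\ge2/\Omega$, Eq. (5) gives $h=\mathcal J[(1-\theta)e^{-st}]$. The function in brackets vanishes for $t>1/\Omega$ and grows towards the past at the rate $s<2\Omega$, so the claim follows again. On the remaining interval $h$ is bounded.

Now integrate $\beta C-\kappa\Psi$ against $\varphi(t-t_x)$. By (6) the result is non-negative. Moving $\mathcal J$ onto the test function gives

$$[\kappa-\Xi(s)]\int\varphi(t-t_x)\Psi(x,t)\,dt\le\int|h(t-t_x)|\,|\Psi(x,t)|\,dt.$$

Since $e^{-2\Omega|t-t_x|}\le e^{\sigma(t_x-|t|)}$ for all real $t$, the right-hand side is at most $2K_1e^{\sigma t_x}I(x,\sigma)$. On the left, $\kappa-\Xi(s)>0$ and the integrand is non-negative. Hence

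$$\int_{t_x+1/\Omega}^\infty e^{-st}|\Psi|\,dt\le\frac{2K_1}{\kappa-\Xi(s)}\,e^{(\sigma-s)t_x}I(x,\sigma).$$

The integral over $0\le t\le t_x+1/\Omega$ is at most $e^{(\sigma-s)(t_x+1/\Omega)}I(x,\sigma)$. Adding the two contributions proves (8) for $\sigma\le2\Omega$.

If $s<2\Omega<\sigma$, write $2\Omega=(1-\alpha)s+\alpha\sigma$. Hölder's inequality gives $I(x,2\Omega)\le I(x,s)^{1-\alpha}I(x,\sigma)^\alpha$. Inserting this in the case already proved gives (8), with $K$ replaced by $K^{1/\alpha}$.

Finally, $\ln I(x,\cdot)$ is convex, so its difference quotients increase when both endpoints move to the right. This extends (8) to $s\ge2\Omega$. Taking logarithms and $|x|\to\infty$ gives (9). ∎

For the ansatz of Ref. [10] imposed on $\Psi$, one has $m(\sigma)=\min_a[\sigma+\lambda\Phi(a)]/av$. Then $m'(\Omega)=1/a_cv$ with $a_c$ given by (1), and Theorem 1 with $\kappa=0$ reduces to $u\le a_cv$.

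**The prefactor of the diffusion bound.** Equation (9) conflicts with Fick's law unless $D$ is large enough.

**Corollary.** *Let the cone of velocity $u$ be $\kappa$-classical. Let $0<\delta<1$ and $N=(1+\sqrt\delta)/(1-\sqrt\delta)$. If*

$$\left|m(\sigma)\sqrt{D/\sigma}-1\right|\le\delta\qquad\text{for }s_\kappa\le\sigma\le N^2s_\kappa,$$

*then $D\ge(1-\sqrt\delta)^4u^2/4s_\kappa$. In particular, (2) holds.*

*Proof.* Take $\sigma=N^2s_\kappa$ and $s\downarrow s_\kappa$ in (9). This gives

$$\sqrt{Ds_\kappa}\ge u\,\frac{(1-\delta)N-(1+\delta)}{N^2-1}=\frac u2(1-\sqrt\delta)^2.\qquad∎$$

Thus a system that remains classical in a fixed cone as $T\to0$ has two options. Either its diffusivity grows at least as $1/T$, or Fick's law for the penetration depth already fails at thermal rates. Section II C shows that both options occur and that the factor $1/4\pi$ in (2) is optimal.

### B. Kinetic equations

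**The class of models.** To go further we need a notion of relaxation rate. Consider

$$\partial_t\psi+\mathbf V\cdot\nabla\psi=-L\psi, \tag{10}$$

where $\psi$ takes values in a Hilbert space of finite or infinite dimension. This self-adjoint form covers linearised Boltzmann equations and Israel–Stewart theories with Onsager symmetry [8,13]. We make three assumptions.

1. The collision operator $L$ is self-adjoint, possibly unbounded. It annihilates a unit vector $n$, the conserved density, and $L\ge\Gamma>0$ on $n^\perp$.
2. The components of $\mathbf V$ are self-adjoint and have norm at most $v$.
3. The equation is isotropic. That is, $O(d)$ acts unitarily, fixes $n$, commutes with $L$ and transforms $\mathbf V$ as a vector. For $d=1$ this is reflection symmetry.

We write $V=V_1$ and $j=Vn$, and we suppose that $j\ne0$. The diffusion constant is $D=\langle j,L^{-1}j\rangle$. The combination

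$$\epsilon=\frac{D\Gamma}{v^2}=\frac{\Gamma}{4\lambda}$$

lies in $(0,1]$, which is the known causal bound on diffusion in this setting [8,9]. The telegraph equation has $\epsilon=1$.

The Kubo function is

$$\Psi(x,t)=\chi\int\frac{d^dk}{(2\pi)^d}\,e^{ik\cdot x-\ell^2k^2/2}\,\langle n,e^{-|t|(L+ik\cdot\mathbf V)}n\rangle. \tag{11}$$

Here $\chi>0$ is the susceptibility and $\ell>0$ is a smoothing length that drops out of all bounds. The correlator $C$ follows from (4). We show in Methods that this defines an equilibrium quantum state. We also show there that one may impose (11) on $\beta C$, as is done in Ref. [10].

**The bound.** Define

$$U(r,\epsilon)=\frac{2\sqrt r\,(r+\epsilon)^{3/2}}{\epsilon+3\epsilon r+2r^2}. \tag{12}$$

**Theorem 2.** *Let the cone of velocity $av$, with $0<a<1$, be $\kappa$-classical for a kinetic equation satisfying assumptions 1–3.*

*(a) If $\Gamma(\Gamma+s_\kappa)>4\lambda s_\kappa$, then $a\le U(s_\kappa/\Gamma,\epsilon)$.*

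*(b) In all cases,*

$$\frac{D\Gamma^2}{v^2}\le s_\kappa\max\left\{1,\ \frac{2\sqrt{1-a^2}}{1-\sqrt{1-a^2}}\right\}. \tag{13}$$

Since $s_\kappa\le\Omega$, part (b) implies (3).

The proof uses the growth rate at imaginary wave number,

$$\gamma(q)=\sup\operatorname{spec}(qV-L).$$

This function is even and convex, with $\gamma(0)=0$. It is positive for $q\ne0$ (Appendix A), so it has an inverse $q(s)$ on $s>0$. The main technical step is a sharp bound on its slope.

**Lemma 1.** *If $\Gamma(\Gamma+s)>4\lambda s$, then $s$ is a simple isolated eigenvalue of $q(s)V-L$, its eigenvector is not orthogonal to $n$, and*

$$\gamma'(q(s))\le v\,U(s/\Gamma,\epsilon).$$

The lemma is proved in Appendix A.

*Proof of Theorem 2.* We first show that $m(\sigma)=q(\sigma)$ whenever $\sigma$ satisfies the hypothesis of Lemma 1.

Shift $k\to k+iq\hat x$ in (11). The Hermitian part of the generator becomes $q\,\hat x\cdot\mathbf V-L$, which is at most $\gamma(q)$. Therefore

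$$|\Psi(x,t)|\le K_q\,e^{\gamma(q)|t|-q|x|}\qquad(q\ge0). \tag{14}$$

Letting $q\uparrow q(\sigma)$ gives $m(\sigma)\ge q(\sigma)$.

For the converse, take $q=q(\sigma)$. By Lemma 1 and the spectral theorem there is $Z>0$ such that

$$\int e^{qx_1}\Psi(x,t)\,d^dx=\chi e^{\ell^2q^2/2}\langle n,e^{|t|(qV-L)}n\rangle\ge Ze^{\sigma|t|}. \tag{15}$$

Hence $\int e^{qx_1}I(x,\sigma)\,d^dx=\infty$. Since $I(x,\sigma)$ is bounded and depends only on $|x|$, this excludes $m(\sigma)>q(\sigma)$.

Under the hypothesis of (a), we thus have $m=q$ in a neighbourhood of $s_\kappa$. Theorem 1 gives $q'(s_\kappa)\le1/av$, that is, $av\le\gamma'(q(s_\kappa))$. Lemma 1 completes the proof of (a).

For (b), set $r=s_\kappa/\Gamma$ and $\eta=r/\epsilon=s_\kappa v^2/D\Gamma^2$. If $\eta\ge1$, then (13) holds. If $\eta<1$, then $\Gamma^2>4\lambda s_\kappa$ and (a) applies:

$$a\le\frac{2\epsilon\sqrt\eta\,(1+\eta)^{3/2}}{1+3\epsilon\eta+2\epsilon\eta^2}\le\frac{2\sqrt{\eta(1+\eta)}}{1+2\eta}.$$

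The second step uses that the middle expression increases with $\epsilon\le1$. It follows that $1+2\eta\ge(1-a^2)^{-1/2}$, which gives (13). ∎

**When the bound on $\lambda$ is recovered.** Since $D\Gamma^2/v^2=4\epsilon^2\lambda$, Eq. (3) gives

$$\lambda\le\frac{\Omega}{a^2\epsilon^2}. \tag{16}$$

The conclusion of Ref. [10] therefore holds throughout this class, provided $\epsilon$ stays away from zero. That proviso says that no mode relaxes much more slowly than $v^2/D$. It is a quantitative version of the assumption, made there, that the current is the slowest non-conserved variable. The shape of the rate function need not be fixed or known.

### C. Extremal models

It remains to show that these inequalities cannot be improved. We use one-dimensional relaxation-time models. A particle takes finitely many distinct velocities $w_i$, with positive probabilities $\pi_i$ symmetric under $w\to-w$, and its velocity is redrawn at rate $\Gamma$. In the notation of (10),

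$$V=\operatorname{diag}(w_i),\qquad n_i=\sqrt{\pi_i},\qquad L=\Gamma(1-|n\rangle\langle n|).$$

The current autocorrelation is $D\Gamma e^{-\Gamma|t|}$, with $D\Gamma=\sum_i\pi_iw_i^2$. The conductivity is thus exactly of Drude form.

For these models Theorem 1 has a converse.

**Lemma 2.** *In a relaxation-time model, every cone with $u<\gamma'(q(s_\kappa))$ is $\kappa$-classical.*

The proof is in Appendix B.

**Theorem 3.** *Fix $\kappa$, $T$, $v$, $\Gamma$ and $D$, with $0<\epsilon\le1$.*

*(a) If $\Gamma(\Gamma+s_\kappa)>4\lambda s_\kappa$, there is a model with these parameters in which every cone with $a<U(s_\kappa/\Gamma,\epsilon)$ is $\kappa$-classical.*

*(b) If $\Gamma(\Gamma+s_\kappa)<4\lambda s_\kappa$, then for every $a<1$ there is a model with these parameters in which the cone of velocity $av$ is $\kappa$-classical.*

*Moreover, the right-hand side of (13) cannot be lowered for any $a$ and $\kappa$.*

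*Proof.* Use units $v=\Gamma=1$, and write $r=\gamma(q)$ and $\rho=q/(1+r)$. The eigenvalue equation is $\sum_i\pi_i/(1+r-qw_i)=1$. By symmetry of the velocities it becomes

$$r=\sum_i\pi_i\frac{\rho^2w_i^2}{1-\rho^2w_i^2},\qquad \rho\max_i|w_i|<1. \tag{17}$$

*Three velocities.* Take the velocities $\pm1$ with probability $\epsilon/2$ each, and $0$ with probability $1-\epsilon$. For $\epsilon=1$ the state at rest is absent and this is the telegraph process. Equation (17) gives

$$q(r)=(1+r)\sqrt{\frac r{r+\epsilon}},\qquad \frac1{q'(r)}=U(r,\epsilon).$$

Lemma 2 proves (a).

*A rare fast channel.* The hypothesis of (b) says that $\epsilon<1$ and that

$$\Delta=r-\frac{\epsilon}{1-\epsilon}>0\qquad\text{at }r=s_\kappa.$$

Give total probability $\mu\in(0,\epsilon)$ to the velocities $\pm1$. Give the rest to $\pm w$, where $w^2=(\epsilon-\mu)/(1-\mu)$. Then $D=\epsilon$ for every $\mu$.

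The slow pair contributes at most $\epsilon/(1-\epsilon)$ to (17). The fast pair therefore obeys $\mu\rho^2/(1-\rho^2)\ge\Delta$, and

$$\frac{dr}{d\rho}\ge\frac{2\mu\rho}{(1-\rho^2)^2}\ge\frac{2\Delta^2}{\mu}.$$

It follows that

$$q'(r)=\rho+(1+r)\frac{d\rho}{dr}\le1+\frac{(1+r)\mu}{2\Delta^2}.$$

For small $\mu$ we have $1/q'(r)>a$, and Lemma 2 proves (b).

*Sharpness of (13).* For $a\le2\sqrt2/3$, take $\epsilon=1$ in (a) and let $U(r,1)$ decrease to $a$. Then $D\Gamma^2/v^2$ tends to $2s_\kappa\sqrt{1-a^2}/(1-\sqrt{1-a^2})$. For larger $a$, take $r=\epsilon(1+\epsilon)/(1-\epsilon)$ in (b) and let $\epsilon\to0$. Then $D\Gamma^2/v^2=s_\kappa\epsilon/r$ tends to $s_\kappa$. ∎

The telegraph process also shows that the factor $1/4\pi$ in (2) is optimal. It has $m(\sigma)=\sqrt{\sigma(1+\sigma/\Gamma)/D}$. As $\Gamma\to\infty$ at fixed $D$, one may take $\delta\to0$, while the limiting classical velocity tends to $2\sqrt{Ds_\kappa}$.

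**Classical hydrodynamics without Planckian dissipation.** Fix $D$, $v$, any $a<1$ and any tolerance $\kappa<1$. At temperatures low enough that $s_\kappa<\lambda$, choose

$$\Gamma=\sqrt{\lambda s_\kappa}\ \propto\ \sqrt T. \tag{18}$$

Then $\Gamma(\Gamma+s_\kappa)<2\lambda s_\kappa$, so Theorem 3(b) applies. We obtain a family of models that is $\kappa$-classical in the same cone at all these temperatures. In this family $D$ does not depend on $T$, and both $\lambda/\Omega$ and $\Gamma/\Omega$ diverge as $T\to0$.

No slowly relaxing mode is hidden in this example. At zero wave number, every non-conserved variable, including the current, relaxes at the single rate $\Gamma=1/\tau_J$.

Nor does the conclusion depend on which velocity is used to measure the cone. The hydrodynamic velocity $\sqrt{D/\tau_J}$ of Ref. [10] equals $v\sqrt\epsilon<v/2$, so for $a\ge1/2$ its entire cone is classical. The example evades the argument of Ref. [10] because a fraction $\mu$ of the carriers, as small as we like, moves faster than this velocity and controls the tails of the correlator.

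## III. Discussion

A finite classical cone does impose a Planckian bound. For reversible kinetic equations the bounded rate is $D\Gamma^2/v^2$. In the telegraph equation this rate, the gap $\Gamma$ and the rate $v^2/D$ coincide, so that equation cannot distinguish them. With $\epsilon=1$, $\kappa=0$ and $a\le2\sqrt2/3$, Eq. (13) reproduces the telegraph threshold of Ref. [10]. Theorem 2 shows that this threshold bounds $D\Gamma^2/v^2$ in the whole class.

The change of behaviour at $\Gamma(\Gamma+s_\kappa)=4\lambda s_\kappa$ has a simple interpretation. A rare fast carrier survives over a length $v/(\Gamma+s)$ when probed at rate $s$. The slow carriers have penetration depth $\sqrt{D\Gamma/s(\Gamma+s)}$. The two lengths are equal exactly at the threshold. Beyond it, the far tail of the correlator is fed by carriers that arrive ballistically and then linger. The tail therefore varies slowly at fixed $x$ and satisfies the classical FDT.

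Our results complement the theorem of Qi, Milekhin and Delacrétaz [5]. They showed that positivity of $C$ limits the logarithmic time derivative of the regulated correlator to $\Omega$, and they deduced a bound on the onset time of diffusion. The idea that positivity restricts growth to the rate $\Omega$ is theirs, following Ref. [4]. Theorem 1 applies it to the response inside a cone, includes a tolerance, and yields bounds on transport coefficients.

For example, for momentum diffusion in a neutral relativistic fluid, $DT/c^2$ is the ratio of shear viscosity to entropy density. Under the hypotheses of the Corollary, this ratio is at least $(1-\sqrt\delta)^4(u/c)^2\,\hbar/4\pi k_B$. This fixes the prefactor left open in Ref. [10]. Because of the factor $(u/c)^2$ and the conditions involved, it does not prove the conjecture of Ref. [2].

Gavassino [8,13] and Serantes [9] used operator representations of the form (10) to bound the diffusivity and the range of validity of hydrodynamics. We borrow their setting, but their bounds do not involve temperature. In probability theory, the top eigenvalue of $qV-L$ is a standard tool for tail estimates [14], and León and Perron [15] found that a two-state chain is extremal for Hoeffding-type bounds at fixed gap. Lemma 1 solves a different extremal problem, for the slope of the eigenvalue at fixed value, gap and diffusion constant. Its extremiser has three states.

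Several limitations remain. As in Ref. [10], all bounds are conditional on classicality, and classicality is a late-time property whose onset time we do not estimate. Theorem 1 allows interactions and long-time tails [16]. Theorem 2 requires a gap and a self-adjoint collision operator, so it does not cover the non-normal models of Ref. [9]. The extremal models are Gaussian quantum fields, and we do not derive them from local lattice Hamiltonians.

## Methods

**The FDT in the time domain.** For a Hermitian observable $O$ with zero thermal mean,

$$C(x,t)=\tfrac12\langle\{O(x,t),O(0,0)\}\rangle,\qquad \Psi(x,t)=\int_0^\beta\langle O(x,t-i\hbar\alpha)\,O(0,0)\rangle\,d\alpha.$$

When correlations decay, $\Psi$ equals the response integrated from $|t|$ to infinity. In any equilibrium state,

$$\beta\,\widehat C(\omega)=\frac{\hbar\beta\omega}2\coth\frac{\hbar\beta\omega}2\;\widehat\Psi(\omega).$$

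The integral

$$\int_0^\infty\frac{1-\cos by}{\sinh^2y}\,dy=\frac{\pi b}2\coth\frac{\pi b}2-1$$

converts this into (4), and its continuation to imaginary $b$ gives (5). This kernel is known [10,11]. If $\Psi$ is not smooth, (4) is understood after integration against a Schwartz function, which is how Theorem 1 uses it.

**Quantum realisation.** The semigroup in (11) is contractive. Its diagonal matrix element is therefore a positive-definite function of $t$, so $\widehat\Psi(k,\omega)\ge0$. Hence

$$S(k,\omega)=\frac{\hbar\omega\,\widehat\Psi(k,\omega)}{1-e^{-\beta\hbar\omega}}$$

is non-negative and satisfies detailed balance. It is the two-point function of a Gaussian bosonic equilibrium state with Kubo function $\Psi$.

Since $Ln=0$ and $\langle n,Vn\rangle=0$, the function $\Psi$ has two bounded time derivatives, so $C$ is bounded. Since $\gamma(q)\le v|q|$, the Paley–Wiener theorem shows that the commutator, before smoothing, is supported in $|x|\le v|t|$.

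**Imposing the kinetic equation on $C$.** Suppose that $\beta C$ is given by (11). Then $\Psi$ is the convolution of $\beta C$ with the kernel $-(2\Omega/\pi^2)\ln\tanh(\Omega|t|/2)$, which is positive and decays as $e^{-\Omega|t|}$ [10].

For $\gamma(q)<\Omega$, the estimate (14) and the lower bound in (15) survive this convolution, with different constants. If $\kappa>0$, then $s_\kappa<\Omega$, and the proof of Theorem 2 goes through unchanged. The theorem thus holds in this convention whenever $C\ge0$ and the FDT ratio is bounded in the cone.

## Appendix A: The slope of the hydrodynamic branch

We prove Lemma 1 in units $v=\Gamma=1$, so that $D=\epsilon$ and $s=r$.

Inversion splits the Hilbert space into even and odd vectors. The operator $L$ preserves parity, $V$ reverses it, and $n$ is even. The trial vector $n+qL^{-1}j$ gives the quadratic form of $qV-L$ the value $q^2\epsilon$. Thus $\gamma(q)>0$ for $q\neq0$.

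Let $\gamma(q)=r$ with $q>0$, and set

$$A=r+L,\qquad p=\frac r{1+r},\qquad\rho=\frac q{1+r}.$$

The hypothesis of the lemma is $p<\epsilon$. On $n^\perp$, and in particular on odd vectors, $A\ge1+r$.

**1. The eigenvalue is isolated.** On $n^\perp$ we have $A^{-1}\ge L^{-1}/(1+r)$, so

$$\langle j,A^{-1}j\rangle\ge\frac\epsilon{1+r}. \tag{A1}$$

Evaluating the inequality $qV-A\le0$ on $n+qA^{-1}j$ gives $q^2\langle j,A^{-1}j\rangle\le r$. Therefore

$$\rho^2\le p/\epsilon<1. \tag{A2}$$

On $n^\perp$ the quadratic form of $qV-L$ is at most $q-1<r$. By the min–max principle, $r$ is a simple isolated eigenvalue whose eigenvector is not in $n^\perp$. In particular $\gamma$ is analytic near $q$ [17].

**2. An inequality for the slope.** Write the eigenvector as $f+g$, with $f$ even and $g$ odd. Normalise it so that $f=n+f_\perp$ with $f_\perp\in n^\perp$. Then

$$Af=qVg,\qquad Ag=qVf.$$

These equations imply

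$$q\langle j,g\rangle=r,\qquad E:=\langle f,Af\rangle=\langle g,Ag\rangle=q\langle f,Vg\rangle,\qquad \langle f_\perp,Af_\perp\rangle=E-r\ge0.$$

The Hellmann–Feynman formula gives

$$\frac{2E}{\gamma'(q)}=q\left(1+\|f_\perp\|^2+\|g\|^2\right).$$

Since $\|V\|\le1$,

$$q^2\|g\|^2\ge r^2+\|Af_\perp\|^2. \tag{A3}$$

On $n^\perp$, the spectral theorem and $\rho<1$ give $q+A^2/q\ge(\rho+1/\rho)A$. Combining these facts,

$$\frac{2E}{\gamma'(q)}\ge q+\frac{r^2}q+\left(\rho+\frac1\rho\right)(E-r),$$

which is the same as

$$\frac2{\gamma'(q)}\ge\rho+\frac1\rho+\frac{\rho^2-p}{\rho E}. \tag{A4}$$

**3. A lower bound on $\rho$.** From (A3),

$$q^2\|g\|^2\ge r^2+(1+r)(E-r)=(1+r)E-r.$$

Together with $\|g\|^2\le E/(1+r)$, this gives $E(1-\rho^2)\le p$. Since $E\ge r$, we also get $\rho^2\ge p$.

If $\epsilon=1$, then (A2) forces $\rho^2=p$. Equation (A4) then gives $\gamma'\le2\sqrt p/(1+p)=U(r,1)$, as claimed. From now on let $\epsilon<1$.

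By the Cauchy–Schwarz inequality,

$$r^2=q^2\langle j,g\rangle^2\le q^2\epsilon\left(E-r\|g\|^2\right)\le\epsilon\left[(1+r)^2(\rho^2-p)E+r^2\right].$$

Using $E\le p/(1-\rho^2)$, we find $p(1-\epsilon)(1-\rho^2)\le\epsilon(\rho^2-p)$. Equivalently,

$$y:=1-\frac p{\rho^2}\ \ge\ y_0:=(1-\epsilon)(1-p)>0. \tag{A5}$$

**4. An upper bound on $E$.** On even vectors, the Hermitian form

$$Q(\xi,\xi')=\langle\xi,\xi'\rangle-(1+r)\langle V\xi,A^{-1}V\xi'\rangle$$

is non-negative, because $V\xi$ is odd. We use (A1), the relation $A^{-1}Vf=g/q$, and the bound $\|f\|^2\le(1+E)/(1+r)$. They give

$$Q(n,n)\le1-\epsilon,\qquad Q(n,f)=y,\qquad Q(f,f)\le(1-p)\left[1-E\,\frac{1-\rho^2}{\rho^2}\right].$$

The Cauchy–Schwarz inequality for $Q$ now yields $y^2<y_0$ and

$$E\le\frac{\rho^2}{1-\rho^2}\,\frac{y_0-y^2}{y_0}.$$

Insert this in (A4), and write $\bar y=1-y=p/\rho^2$. The result is

$$\frac2{\gamma'(q)}\ge\frac{G(y)}{\sqrt p},\qquad G(y)=\frac{\bar y+p+(\bar y-p)H(y)}{\sqrt{\bar y}},\qquad H(y)=\frac{y_0y}{y_0-y^2}. \tag{A6}$$

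**5. Monotonicity.** We show that $G$ increases on $0<y<\sqrt{y_0}$. Put $c=1-p$. The hypothesis $p<\epsilon$ gives $y^2<y_0<c^2$, and hence $\bar y-p=c-y>0$.

Differentiating,

$$2\bar y^{3/2}G'(y)=2\bar y(c-y)H'-(c-y)-(\bar y+p)H=\frac{y_0\,W(y_0)}{(y_0-y^2)^2},$$

where

$$W(Y)=2\bar y(c-y)(Y+y^2)-(c-y)\frac{(Y-y^2)^2}Y-(\bar y+p)\,y\,(Y-y^2).$$

At fixed $y$ and $p$, the function $W$ is concave for $Y>0$. It is therefore enough to check its sign at $Y=y^2$ and at $Y=c^2$.

At the first point, $W(y^2)=4\bar y(c-y)y^2>0$. At the second, with $\vartheta=y/c\in(0,1)$,

$$W(c^2)=c(c-y)^2\left[2-c\vartheta(1-\vartheta)-(1-\vartheta)(1+\vartheta)^2\right].$$

The bracket is at least $2-\tfrac14-\tfrac{32}{27}>0$. Thus $G'>0$.

By (A5), $G(y)\ge G(y_0)$. Finally, $1-y_0=(r+\epsilon)/(1+r)$ and $H(y_0)=y_0/(1-y_0)$, so

$$\frac{G(y_0)}{\sqrt p}=\frac{1+2p-p/(1-y_0)}{\sqrt{p(1-y_0)}}=\frac{\epsilon+3\epsilon r+2r^2}{\sqrt r\,(r+\epsilon)^{3/2}}=\frac2{U(r,\epsilon)}.$$

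Together with (A6), this proves Lemma 1. ∎

## Appendix B: Fluctuation–dissipation ratios in the extremal models

We prove Lemma 2 by showing that, on the ray $x=\gamma'(q)t$,

$$\Psi(x,t)>0\ \text{ at large }t,\qquad\frac{\beta C(x,t)}{\Psi(x,t)}\longrightarrow\Xi(\gamma(q)), \tag{B1}$$

uniformly for $q$ in any interval $[0,q_1]$ with $\gamma(q_1)<2\Omega$. Here $\Xi(0)=1$. The limiting ratio agrees with the one obtained from the ansatz in Ref. [10]. All constants below are uniform in $q\in[0,q_1]$.

**Spectrum.** Set $M=(q-ik)V-L$, with $k$ real. By the Perron–Frobenius theorem, the top eigenvalue of $qV-L$ is simple and its eigenvector has strictly positive components. This eigenvector overlaps $n$. It is not an eigenvector of $V$, so second-order perturbation theory gives $\gamma''(q)>0$.

For $k\ne0$, every eigenvalue of $M$ has real part strictly below $\gamma(q)$. Otherwise its eigenvector would maximise the Hermitian part $qV-L$. It would then be the Perron vector and also an eigenvector of $V$, which is impossible.

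As $|k|\to\infty$, the matrix $M$ is diagonalised by a matrix tending to the identity, because the $w_i$ are distinct. The real parts of its eigenvalues tend to the diagonal entries of $qV-L$, which are also strictly below $\gamma(q)$.

By compactness, for every $k_0>0$ there is $\nu>0$ such that

$$\|e^{tM}\|\le Ke^{(\gamma(q)-\nu)t}\qquad\text{for }|k|\ge k_0,\ t\ge0.$$

For $|k|<k_0$, with $k_0$ small, a single eigenvalue dominates up to an error of the same form. It is

$$\gamma(q-ik)=\gamma-ik\gamma'-\tfrac12k^2\gamma''+O(k^3).$$

**Asymptotics.** Shifting the contour in (11) gives

$$\Psi(x,t)=\chi e^{-qx}\int\frac{dk}{2\pi}\,e^{ikx-\ell^2(k+iq)^2/2}\,\langle n,e^{|t|M}n\rangle.$$

Time derivatives insert powers of $M$, which the Gaussian factor absorbs. The spectral estimates above therefore give, for all $x$ and $t'$,

$$|\Psi(x,t')|+|\partial_t^2\Psi(x,t')|\le K(1+|t'|)^{-1/2}e^{\gamma|t'|-qx}. \tag{B2}$$

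On the ray $x=\gamma't$, the phase linear in $k$ cancels. Rescaling $k$ by $t^{-1/2}$, we obtain for each fixed $\tau$

$$\Psi(x,t+\tau)=\frac{B(q)}{\sqrt t}\,e^{\gamma(t+\tau)-qx}\,[1+o(1)], \tag{B3}$$

where $B(q)$ is positive and continuous. In particular $\Psi>0$ at large $t$.

Now divide the integrand of $\mathcal J\Psi$ in (4) by $\Psi(x,t)$. By (B2) and (B3), the quotient is bounded at large $t$ by

$$K\,\frac{\min(\tau^2,1)\,\sqrt{1+\tau}\;e^{\gamma(q_1)\tau}}{\sinh^2\Omega\tau}.$$

This function is integrable because $\gamma(q_1)<2\Omega$. Dominated convergence and (5) prove (B1).

**Conclusion.** If $u<\gamma'(q(s_\kappa))$, then $u=\gamma'(q_1)$ for some $q_1$ with $\gamma(q_1)<s_\kappa$. The rays with $0\le q\le q_1$, together with their mirror images, fill the cone $|x|\le ut$. On all of them the limit in (B1) is at least $\Xi(\gamma(q_1))>\kappa$. Hence (6) holds for sufficiently large $t_0$. ∎
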